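# Level spacings of critical random matrix ensembles at arbitrary deformation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study invariant random matrix ensembles with $\log^2|\lambda|$ confinement without assuming that the deformation parameter $a$ is small. In the unitary class, the exact bulk gap probability is shown to be the unique analytic solution of a trilinear partial differential equation with explicit short-distance data. The known Painlevé VI approximation is a translation-invariant reduction of this equation. The spacing distribution decays exponentially, with a periodic amplitude and a rate that we evaluate in theta functions. We also prove exponential decay of the gap probability, sharp up to constant factors, for every Dyson index $\beta>0$, and compute the orthogonal and symplectic rates. At small $a$ these contain a term $(2-\beta)\log2$ that is absent from the existing Painlevé formulas.

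---

Level statistics of a disordered system are commonly measured by the probability $E(u,v)$ that an interval $[u,v]$ contains no level. Its derivative $-E_{uv}$ is the density of pairs of consecutive levels at $u$ and $v$. Averaging it over the position at fixed $s=v-u$ gives the spacing distribution $P(s)$. For unitary ensembles $E$ is a Fredholm determinant. Jimbo, Miwa, Môri and Sato [1] and Tracy and Widom [2] reduced such determinants to Painlevé equations, using linear differential equations obeyed by the functions that make up the kernel.

Ensembles with $\log^2|\lambda|$ potentials were introduced by Muttalib, Chen, Ismail and Nicopoulos [3], and serve as models of the Anderson transition [4]. Their unitary kernel is built from theta functions of nome $p=e^{-\pi^2/a}$. When terms of order $p$ are dropped, it becomes

$$
K_0(x,y)=\frac{a\sin\pi(x-y)}{\pi\sinh a(x-y)} .\tag{1}
$$

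Nishigaki [5] proved that for this kernel $R=-(\log E)'$ obeys an equation of Painlevé VI type, which can be written as

$$
\frac{R^2}{S^2R'}+2aR\coth as+R'-\Big(a\coth as+\frac{R''}{2R'}\Big)^2=\pi^2,
\qquad S\equiv\frac{\sinh as}{a}.\tag{2}
$$

He then proposed formulas for $\beta=1,4$ in terms of the same function [6], and obtained the decay rates numerically. Later work on finite-temperature sine kernels [7] also treats translation-invariant kernels.

The ensembles themselves are not translation invariant, and their levels crystallize as $a\to\infty$, as shown by Bogomolny, Bohigas and Pato [8]. Even at small $a$, the accuracy of (1) does not control the tail of $P(s)$, because $1-K_0$ has spectrum of the same order $p$ as the discarded terms. To our knowledge, neither a closed equation for $E$ nor its decay rate has been found for the true ensembles.

In this Letter we obtain both for every $a>0$. The equation is (12). The decay laws are (19) and (22), and the rates are (20) and (27).

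We consider $N$ real eigenvalues with density proportional to $\prod_{i<j}|\lambda_i-\lambda_j|^\beta\prod_i w(\lambda_i)$, where

$$
\lambda=\pm e^{2ax},\qquad w(\lambda)\,|d\lambda|=e^{-2\beta a x^2}g(x)\,dx .\tag{3}
$$

The function $g$ is positive, real analytic and of period $1/2$. After a rescaling of $\lambda$, the choice $g=1$ gives the potential $(\beta/2a)\log^2|\lambda|$. We denote by $E_N(u,v)$ the probability that no positive eigenvalue has $x\in[u,v]$. Angular brackets denote the mean over a period. The theta functions follow the convention $\theta_3(z,Q)=\sum_n Q^{n^2}e^{2inz}$, and an omitted nome is $p$.

For the bulk limit at $\beta=2$ we admit more general weights: any even integrable $w$ in which $g$ is replaced by $\tilde g\ge0$, with $\tilde g-g\to0$ as $x\to+\infty$. This covers regularizations at the origin. It also covers the $q$-Hermite measure underlying [3],

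$$
\frac{d\xi}{\prod_{n\ge1}(1+2q^n\cosh2\xi+q^{2n})},\qquad \lambda\propto\sinh\xi,\quad q=e^{-2a}.
$$

For this measure the triple product identity gives $g=1/\theta_3(2\pi x)$, with $\xi\simeq 2ax+a/2$.

We begin with the unitary kernel. The functions $\lambda^n\sqrt w$ correspond to $(\pm1)^n\phi_n\sqrt g$, where $\phi_n(x)=e^{-2a(x-n/2)^2}$. Regard $\phi(x)$ as a vector in $\ell^2(\mathbb Z)$, and define

$$
\Gamma_J=\int_J g(x)\,|\phi(x)\rangle\langle\phi(x)|\,dx,\qquad
\Phi(x,k)=\sum_n\phi_n(x)e^{ink}.
$$

Poisson summation gives

$$
|\Phi(x,k)|^2=\sqrt{\pi/a}\,\big[\theta_3(2\pi x)\,\theta_3(k,e^{-a})+\theta_4(2\pi x)\,\theta_2(k,e^{-a})\big].\tag{4}
$$

The Gram matrix $\Gamma_{\mathbb R}$ of the positive half-line is Toeplitz, with symbol $t(k)=\int_0^{1/2}g\,|\Phi|^2dx$. The ratio $\theta_4(2\pi x)/\theta_3(2\pi x)$ runs monotonically from its minimum to its maximum on $[0,1/4]$. Hence there is a unique $\alpha\in(0,1/4)$ with

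$$
\frac{\theta_4(2\pi\alpha)}{\theta_3(2\pi\alpha)}
=\frac{\langle g(x)\theta_4(2\pi x)\rangle}{\langle g(x)\theta_3(2\pi x)\rangle},\tag{5}
$$

and $t(k)$ is a constant multiple of $|\Phi(\alpha,k)|^2$. It is strictly positive, as is seen from

$$
\Phi(\alpha,k)=e^{-2a\alpha^2}\prod_{n\ge1}(1-e^{-an})\big(1+e^{-a(n-1/2)+2a\alpha+ik}\big)\big(1+e^{-a(n-1/2)-2a\alpha-ik}\big).\tag{6}
$$

The negative half-line contributes the symbol $t(k+\pi)$. The full Gram matrix $G$ therefore has the symbol $t(k)+t(k+\pi)\propto\theta_3(k,e^{-a})$.

At finite $N$, the kernel is $\sqrt{\tilde g(x)\tilde g(y)}\,\langle\phi(x)|\tilde G_N^{-1}|\phi(y)\rangle$. Here $\tilde G_N$ is the section $0\le m,n<N$ of the Gram matrix $\tilde G$ formed with $\tilde g$. On the indices $m,n\ge0$ the difference $\tilde G-G$ is compact: the region $x<x_0$ gives a trace class operator, and the region $x>x_0$ gives one whose norm vanishes as $x_0\to\infty$. Moreover $\tilde G$ has no null vector, since that would define a nonzero entire function of $\lambda$ vanishing for large $\lambda$. Thus $\tilde G_N$ and $\tilde G_N^{-1}$ are uniformly bounded.

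Now shift the indices by $n_0$, and $x,y$ by $n_0/2$, and let $n_0\to\infty$ and $N-n_0\to\infty$. The shifted matrices, extended by the identity, converge strongly to $G$, and so their inverses converge strongly to $G^{-1}$. The kernel converges locally uniformly to

$$
K(x,y)=\sqrt{g(x)g(y)}\int_{-\pi}^{\pi}\frac{dk}{2\pi}\,\frac{\Phi(x,k)\Phi(y,-k)}{t(k)+t(k+\pi)},\tag{7}
$$

and $E_N$ converges to $E=\det(1-K)_{[u,v]}$.

The integrand in (7) is multiplied by $e^{-2a(x-y)}$ under $k\to k+ia$, and its only poles in between are $k=\pm\pi/2+ia/2$. The residue theorem gives

$$
K(x,y)\propto\sqrt{g(x)g(y)}\;\frac{\operatorname{Im}\big[\chi(x)\overline{\chi(y)}\big]}{\sinh a(x-y)},
\qquad \chi(x)=\sum_n i^n e^{-\frac a2(n+\frac12-2x)^2}.\tag{8}
$$

Summing over the sum and the difference of the two indices turns the numerator into $(\pi/a)\,\theta_1(\pi(x-y))\,\theta_3(\pi(x+y))$. The constant is fixed by $\langle K(x,x)\rangle=1$, which follows from (7). Therefore

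$$
K(x,y)=\frac{\sqrt{\rho(x)\rho(y)}\;\theta_3(\pi(x+y))}{\sqrt{\theta_3(2\pi x)\theta_3(2\pi y)}}\,
\frac{a\,\theta_1(\pi(x-y))}{\pi\theta_1'(0)\sinh a(x-y)},
\qquad \rho(x)=\frac{g(x)\theta_3(2\pi x)}{\langle g\,\theta_3(2\pi\,\cdot)\rangle}.\tag{9}
$$

For $\rho=1$ this is the bulk kernel of [3], with the origin moved by $1/4$. Related kernels for ensembles on a half-line are found in [9].

We next derive an equation for $E$ that requires no differential equation for $\chi$. In the variable $e^{2ax}$, the kernel (8) takes the form

$$
K(x,y)=\frac{f(x)\wedge f(y)}{x-y},
$$

where $f$ is a smooth two-component vector and $\wedge$ is the $2\times2$ determinant. We work for the moment with an arbitrary kernel of this form for which $E>0$. In our case positivity holds because $G-\Gamma_{[u,v]}\ge\min t>0$.

Let $L=\log E$ and $F=(1-K)^{-1}f$, and let $R(x,y)$ be the resolvent kernel on $[u,v]$. The following identities hold for any $f$ [2,10]:

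$$
\begin{gathered}
R(x,y)=\frac{F(x)\wedge F(y)}{x-y},\qquad
\partial_uF(x)=-R(x,u)F(u),\qquad \partial_vF(x)=R(x,v)F(v),\\
L_u=R(u,u),\qquad L_v=-R(v,v),\qquad L_{uv}=R(u,v)^2 .
\end{gathered}
$$

Set $X=F(u)$, $Y=F(v)$ and $r=R(u,v)$, all regarded as functions of both end points. Then

$$
X_v=rY,\qquad Y_u=-rX,\qquad X_u\wedge X=L_u,\qquad Y_v\wedge Y=-L_v .
$$

For $W=Y\wedge X=(v-u)r$ we obtain

$$
W_u=Y\wedge X_u,\qquad W_v=Y_v\wedge X,\qquad W_{uv}=Y_v\wedge X_u-r^2W .
$$

The unknown vectors $X_u$ and $Y_v$ are eliminated by the Plücker relation

$$
(Y_v\wedge X_u)(Y\wedge X)-(Y_v\wedge Y)(X_u\wedge X)+(Y_v\wedge X)(X_u\wedge Y)=0,
$$

which takes the place of the quadratic constraint used in [5]. It reads

$$
WW_{uv}-W_uW_v+r^2W^2+L_uL_v=0.\tag{10}
$$

Put $h=L_{uv}=r^2$ and multiply (10) by $2h$. The result is

$$
(v-u)^2\big(hh_{uv}-h_uh_v+2h^3\big)+2h\,(h+L_uL_v)=0.\tag{11}
$$

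Let $D_n=\det(\partial_u^i\partial_v^jE)_{0\le i,j<n}$. Then $E_{uv}=E(h+L_uL_v)$ and $D_2=E^2h$. Jacobi's identity $ED_3=D_2(D_2)_{uv}-(D_2)_u(D_2)_v$ gives $D_3=E^3(hh_{uv}-h_uh_v+2h^3)$. So (11) says that $(v-u)^2D_3+2E_{uv}D_2=0$.

On returning from $z=e^{2ax}$ to $x$, the quantities $E_{uv}$, $D_2$ and $D_3$ acquire the factor $z'(u)z'(v)$ to the powers $1$, $1$ and $3$. Since $(z(v)-z(u))^2=S^2z'(u)z'(v)$, we arrive at

$$
\boxed{\;
\frac{\sinh^2a(v-u)}{a^2}
\begin{vmatrix}E&E_v&E_{vv}\\ E_u&E_{uv}&E_{uvv}\\ E_{uu}&E_{uuv}&E_{uuvv}\end{vmatrix}
+2E_{uv}\begin{vmatrix}E&E_v\\ E_u&E_{uv}\end{vmatrix}=0 .\;}\tag{12}
$$

Equation (12) is our first main result. It is exact for every $a$ and $g$. Rumanov [11] has obtained potential-independent equations by combining the resolvent identities with the Toda lattice; Eq. (12) needs only $E$ and the two end points.

The weight enters through the boundary condition. With $x=(u+v)/2$, the Fredholm series of (9) gives

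$$
\begin{gathered}
E=1-\int_u^v\rho+\frac{b(x)}{12}s^4+O(s^5),\\
b(x)=\rho(x)^2\left[\frac{a^2}{3}-\frac{\pi^2\theta_1'''(0)}{3\theta_1'(0)}+\pi^2(\log\theta_3)''(2\pi x)\right].
\end{gathered}\tag{13}
$$

*The gap probability is the only real analytic solution of (12) and (13) on $u\le v$.* It is analytic because $K$ is. Suppose that two solutions differ by $\epsilon(x)s^n+O(s^{n+1})$, with $n\ge5$. Since $D_2=\rho^2+O(s)$ and $E_{uv}=O(s^2)$, the terms of order $s^{n-2}$ in the difference of their equations give

$$
\rho^2\,n(n-1)\big[(n-2)(n-3)-2\big]\epsilon=\rho^2\,n(n-1)^2(n-4)\,\epsilon=0 .
$$

Thus $\epsilon=0$, which proves uniqueness. The same computation shows that (12) generates all higher Taylor coefficients recursively. The exact spacing distribution is then

$$
P(s)=-2\int_0^{1/2}E_{uv}(u,u+s)\,du=\langle b\rangle s^2+\cdots .\tag{14}
$$

If $E$ depends on $s$ alone and $R=-(\log E)'$, Eq. (12) reduces to

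$$
\mathcal N\equiv S^2\big(R''^2-R'R'''+2R'^3\big)+2R'(R'-R^2)=0 .
$$

The derivative of the left side of (2) equals $(a\coth as+R''/2R')\,\mathcal N/(SR')^2$. The equation of [5] is therefore a first integral of the translation-invariant reduction of (12).

We now turn to large gaps, for the weight (3) and any $\beta>0$. As in the one-dimensional Coulomb gas [12] and in [8], we sort the eigenvalues by modulus. Write $\lambda_j=\sigma_je^{ay_j}$, with $\sigma_j=\pm1$ and $y_0<\dots<y_{N-1}$, so that $y=2x$. The density becomes proportional to

$$
\Omega_I=\prod_{j\in I}g(y_j/2)\,e^{-\beta a d_j^2/2}\prod_{\substack{i,j\in I\\ i<j}}\big(1-\sigma_i\sigma_je^{-a(y_j-y_i)}\big)^\beta,
\qquad d_j=|y_j-j|,\tag{15}
$$

with $I=\{0,\dots,N-1\}$. For any interval $I$ of integers, let $Z(I;J)$ be the sum and ordered integral of $\Omega_I$, subject to $\sigma_j=-1$ whenever $y_j\in J$. Then $E_N=Z(I;J)/Z(I;\emptyset)$ with $J=[2u,2v]$.

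We show that $Z$ factorizes up to constants, by an argument in the spirit of Ruelle's superstability estimates [13]. Fix a positive integer $M$. Call a configuration on an interval $I'$ *tame* if

$$
d_j\le\max\{M,\ \tfrac13\operatorname{dist}(j,\mathbb Z\setminus I')\}\qquad\text{for all }j\in I'.
$$

Let $Z^\circ(I';J)$ be the contribution of the tame configurations, with $Z^\circ=1$ for empty $I'$. Because of the ordering, a tame configuration on $I'=[l,m]$ lies in $[l-M,m+M]$.

Let $I$ consist of at most three blocks $I_r$, with exactly $2M+3$ indices between consecutive blocks. Given subintervals $I_r'\subset I_r$, call the remaining indices of $I$ *free*, and let $\nu$ be their number. Call a pair $i,j$ *external* unless both belong to the same $I'_r$. Below, constants depend only on $\beta,a,g$, except that those with a subscript $M$ may also depend on $M$. Two facts will be used:

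(i) The sum of $e^{-a|i-j|/3}$ over the external pairs is at most $C(\nu+1)$.

(ii) If each $I_r'$ is tame, at most $C_M$ external pairs have a non-free member $i$ with $3d_i>|i-j|$. Indeed, this forces $\operatorname{dist}(i,\mathbb Z\setminus I'_r)\le|i-j|<3M$.

For a lower bound, take arbitrary tame configurations on the $I'_r$. Give each free particle a negative sign, and confine it to a window as follows.

- If $j$ is at distance at least $M+2$ from all the $I'_r$, use the window $d_j<1/4$.
- If some $I'_r$ ends at $m$, give the indices $m+1,\dots,m+M+1$ that belong to $I$ fixed, ordered and mutually separated windows inside $(m+M+\frac12,\,m+M+\frac32)$. Use the mirror image at left ends.

These choices respect the ordering and the constraint on $J$. Every external pair is separated by at least $1/C_M$. By (ii) and the choice of windows, all but $C_M$ of these pairs satisfy $|y_i-y_j|\ge|i-j|/3$. Using (i), we get

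$$
Z(I;J)\ge C_M^{-1}\,C_0^{-\nu}\prod_rZ^\circ(I_r';J),\tag{16}
$$

with $C_0$ independent of $M$.

For an upper bound, take any configuration and trim each block. If the current interval is not tame, choose an offending index $j$, and delete it together with all indices between it and the nearer end. Fewer than $3d_j<3d_j^2/M$ indices are deleted in this step. Repeating it, we reach tame subintervals $I'_r$ with

$$
\sum_{j\in I_r\setminus I_r'}d_j^2\ge\frac M3\,|I_r\setminus I'_r| .
$$

The logarithm of a pair factor in (15) is at most

$$
\beta e^{-a|y_i-y_j|}\le\beta\Big(e^{-a|i-j|/3}+\mathbf 1_{3d_i>|i-j|}+\mathbf 1_{3d_j>|i-j|}\Big).
$$

By (i) and (ii), the sum of these terms over the external pairs is at most $C_M+C\nu+6\beta\sum_{\rm free}d_j$. We use half of the Gaussian factor of each free particle to integrate it out, and apply the trimming inequality to the other half. This gives

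$$
Z(I;J)\le C_M\prod_r\sum_{I'\subset I_r}\big(Ce^{-\beta aM/12}\big)^{|I_r\setminus I'|}Z^\circ(I';J).\tag{17}
$$

Choose $M$ so that $CC_0e^{-\beta aM/12}\le1/2$. At most $n+1$ subintervals of a block omit exactly $n$ indices. Hence (16) and (17) imply

$$
Z(I;J)\asymp\prod_rZ^*(I_r;J),\qquad
Z^*(I_r;J)=\max_{I'\subset I_r}C_0^{-|I_r\setminus I'|}Z^\circ(I';J).\tag{18}
$$

Here $\asymp$ means that the ratio lies between two positive constants, independent of $J$ and of the lengths of the blocks.

The factor $Z^*(I_r;J)$ depends only on the part of $J$ within distance $M$ of $I_r$. Choose three blocks so that the end points of $J$ fall between these neighborhoods. The outer blocks then cancel in $E_N$, and for the middle block $J$ may be replaced by $\mathbb R$. Applying (18) to a single block, we find

$$
E_N\asymp Z_n^{\rm half}/Z_n^{\rm full},\qquad n=2s+O(1),
$$

where $Z_n^{\rm half}=Z(I;\mathbb R)$ and $Z_n^{\rm full}=Z(I;\emptyset)$ for $|I|=n$.

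With two blocks, (18) gives $Z_{n+n'+2M+3}\asymp Z_nZ_{n'}$ for each of these sequences. By the sub- and superadditive lemmas, $\log Z_n$ is linear in $n$ up to a bounded error. We conclude that *there is a constant $C$, depending only on $\beta,a,g$, such that*

$$
\boxed{\;C^{-1}e^{-\kappa_\beta s}\le E_N(u,v)\le Ce^{-\kappa_\beta s},\qquad
\kappa_\beta=\lim_{n\to\infty}\frac2n\log\frac{Z_n^{\rm full}}{Z_n^{\rm half}},\;}\tag{19}
$$

*for all $N$ and all $C\le u<v\le N/2-C$.* Short intervals are included by monotonicity. This is our second main result.

Every sign pattern in (15) has at least the weight of the all-negative one. It follows that $\kappa_\beta\ge2\log2$, so the Poisson rate $1$ is never approached.

For $\beta=2$, the ratio in (19) is a ratio of Toeplitz determinants. By Szegő's theorem [14], the $n$th root of an $n\times n$ Toeplitz determinant with a nonnegative, log-integrable symbol tends to the geometric mean of the symbol. Hence, by (4),

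$$
\kappa_2=2\left\langle\log\frac{2\sqrt{\pi/a}\;\theta_3(2\pi\alpha)\,\theta_3(k,e^{-a})}{|\Phi(\alpha,k)|^2}\right\rangle .
$$

The geometric mean of $\theta_3(k,e^{-a})$ is $\prod_n(1-e^{-2an})$. By (6), that of $|\Phi(\alpha,k)|$ is $e^{-2a\alpha^2}\prod_n(1-e^{-an})$. Finally,

$$
\prod_{n\ge1}\frac{(1-e^{-an})^2}{1-e^{-2an}}=\theta_4(0,e^{-a})=\sqrt{\pi/a}\;\theta_2(0).
$$

Therefore, with $\alpha$ defined by (5),

$$
\boxed{\;\kappa_2=8a\alpha^2+2\log\frac{2\,\theta_3(2\pi\alpha)}{\theta_2(0)} .\;}\tag{20}
$$

For $g=1$ one has $\alpha=1/8$.

In the unitary class the bounds (19) can be sharpened to an asymptotic formula. With $H=G-\Gamma_{[u,v]}$ we have $E=\det(G^{-1}H)$, so that

$$
L_{uv}=g(u)g(v)\,\langle\phi(u)|H^{-1}|\phi(v)\rangle^2,\qquad L_u\ge\rho(u),\qquad -L_v\ge\rho(v).
$$

Uniformly in $u,v$, the matrix $H$ is bounded below by $\min t$, and $|H_{mn}|\le Ce^{-a(m-n)^2/4}$. Conjugation by a diagonal matrix $e^{\eta_n}$ with $|\eta_{n+1}-\eta_n|\le\eta$ changes $H$ by $O(\eta)$ in norm. As in the Combes–Thomas argument [15], it follows that $|(H^{-1})_{mn}|\le Ce^{-\eta|m-n|}$ for small $\eta$. Thus $L_{uv}=O(e^{-\delta s})$ for some $\delta>0$.

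The function $L+\int_{-\infty}^u\int_v^\infty L_{u'v'}\,dv'du'$ has vanishing mixed derivative. It is therefore a function of $u$ plus a function of $v$. It is also invariant under a common shift of $u$ and $v$ by $1/2$, so both summands are periodic up to opposite linear terms. The slope is identified by (19). We obtain

$$
E(u,v)=A_-(u)A_+(v)\exp\Big(-\kappa_2s-\int_{-\infty}^u\!\int_v^\infty L_{u'v'}\,dv'du'\Big),\tag{21}
$$

with $A_\pm$ positive and of period $1/2$. The double integral and its first derivatives are $O(e^{-\delta s})$. Substitution in (14) gives

$$
\begin{gathered}
P(s)=\big[\mathcal A(s)+O(e^{-\delta s})\big]e^{-\kappa_2s},\\
\mathcal A(s)=2\int_0^{1/2}(\kappa_2A_-+A_-')(u)\,(\kappa_2A_+-A_+')(u+s)\,du .
\end{gathered}\tag{22}
$$

The amplitude $\mathcal A$ has period $1/2$. It is strictly positive, by the lower bounds on $L_u$ and $-L_v$.

It remains to evaluate (19) for $\beta=1,4$, where we take $g=1$. We use de Bruijn's formulas [16],

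$$
\begin{aligned}
\int_{\lambda_1<\dots<\lambda_n}\det[\psi_m(\lambda_j)]\,d^n\lambda&=\operatorname{Pf}\Big[\iint\operatorname{sgn}(\lambda'-\lambda)\,\psi_m(\lambda)\psi_{m'}(\lambda')\,d\lambda\,d\lambda'\Big]_{0\le m,m'<n},\\
\frac1{n!}\int\prod_{i<j}(\lambda_i-\lambda_j)^4\prod_jw(\lambda_j)\,d^n\lambda&=\operatorname{Pf}\Big[(m'-m)\int\lambda^{m+m'-1}w\,d\lambda\Big]_{0\le m,m'<2n}.
\end{aligned}
$$

For odd $n$, the first matrix is bordered by the integrals $\int\psi_m$. We take $\psi_m\propto\lambda^mw$, normalized on the positive half-line, and drop factors common to $Z^{\rm half}_n$ and $Z^{\rm full}_n$. On a half-line both matrices then have the form $e_{m'-m}$, with (cf. [17])

$$
e_l=\operatorname{erf}(l\sqrt a/2)\quad(\beta=1),\qquad e_l=l\,e^{-al^2/8}\quad(\beta=4).
$$

In each case $e_l=\int_0^\pi\mu_\beta(k)\sin lk\,dk$, where, up to a positive constant,

$$
\mu_\beta(k)=\sum_{j\in\mathbb Z}\omega_\beta(k+2\pi j),\qquad
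\omega_1(k)=\frac{e^{-k^2/a}}{k},\qquad \omega_4(k)=k\,e^{-2k^2/a}.\tag{23}
$$

Both $\mu_1$ and $\mu_4$ are positive on $(0,\pi)$. The first is an alternating series with decreasing terms. The second is proportional to $-\partial_k\theta_3(k/2,e^{-a/8})$, which is positive by the triple product. Since $\mu_\beta\sin k$ is analytic, its logarithm is integrable.

Gordon's identity [18] states that, for any odd sequence $e_l$,

$$
\operatorname{Pf}(e_{j-i})_{2n\times2n}=\det\big(e_{|i-j|+1}+e_{|i-j|+3}+\dots+e_{i+j-1}\big)_{1\le i,j\le n}.\tag{24}
$$

The right side is the Gram determinant of the functions $\sin ik/\sin k$ for the measure $\mu_\beta\sin k\,dk$ on $(0,\pi)$. These functions are monic polynomials in $2\cos k$. By Szegő's theorem for an interval [14, Sec. 12.7], the squared norms of the monic orthogonal polynomials tend to the geometric mean of $2\pi\mu_\beta\sin k$. Hence

$$
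\lim_{n\to\infty}\frac1n\log\operatorname{Pf}(e_{j-i})_{2n\times2n}=\frac1\pi\int_0^\pi\log\big(2\pi\mu_\beta(k)\sin k\big)\,dk .\tag{25}
$$

On the full line at $\beta=4$, the entry $e_l$ is multiplied by $1-(-1)^l$. This amounts to the replacement

$$
\mu_\beta(k)\ \longrightarrow\ \mu_\beta(k)+\mu_\beta(\pi-k).\tag{26}
$$

On the full line at $\beta=1$, the entries are

$$
(1-(-1)^{m+m'})\,e_{m'-m}+(-1)^m-(-1)^{m'},
$$

and the border is $1+(-1)^m$. We may take an odd number $2n+1$ of eigenvalues, since the free energy is already known to exist. Even indices couple only to odd ones and to the border. Up to sign, the Pfaffian is therefore the determinant with entries $2+2e_{2(j-i)+1}$, for $0\le i\le n$ and $0\le j<n$, and a last column of $2$'s.

Subtracting consecutive rows leaves twice the $n\times n$ Toeplitz determinant with entries $2e_{2(j-i)+1}-2e_{2(j-i)-1}$. Its symbol at $e^{2ik}$ is $2\pi\sin k\,[\mu_1(k)+\mu_1(\pi-k)]$. So the growth rate is again given by (25) with the replacement (26).

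The limit (25) is a free energy per two eigenvalues for $\beta=1$, and per eigenvalue for $\beta=4$. We thus obtain

$$
\boxed{\;
\kappa_1=\frac1\pi\int_0^\pi\log\Big(1+\frac{\mu_1(\pi-k)}{\mu_1(k)}\Big)dk,\qquad
\kappa_4=\frac2\pi\int_0^\pi\log\Big(1+\frac{\mu_4(\pi-k)}{\mu_4(k)}\Big)dk .\;}\tag{27}
$$

Finally we compare these rates with the Painlevé approximation. The symbol of $1-K_0$ is

$$
1-\hat K_0(k)=\frac{\cosh(\pi k/a)+p}{\cosh(\pi k/a)+\cosh(\pi^2/a)} .
$$

Kac's theorem [19] gives the decay rate of its determinant as

$$
\kappa_0(a)=-\int\frac{dk}{2\pi}\log(1-\hat K_0)=\frac{\pi^2}{2a}+\frac{a}{2\pi^2}\arccos^2p .
$$

This tends to $1$ as $a\to\infty$, below the exact bound $2\log2$. As $a\to0$, both $\kappa_0$ and (20) have the form

$$
\frac{\pi^2}{2a}+\frac a8+\gamma\,\frac{ap}{2\pi}+O(p^2).
$$

Here $\gamma=-1$ for the kernel (1), $\gamma=0$ for the pure $\log^2$ potential, and $\gamma=+1$ for the $q$-Hermite ensemble, where (5) gives $\cos4\pi\alpha=-p+O(p^2)$. In these unitary ensembles the approximate rate is thus accurate up to a nonuniversal term of order $ap$.

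The other two classes behave differently. With the normalization in (23),

$$
\omega_\beta(k)-\mu_\beta(k)=\sum_{j\ge1}\big[\omega_\beta(2\pi j-k)-\omega_\beta(2\pi j+k)\big].
$$

For small $a$, this lies between $0$ and $\omega_\beta(k)\,e^{-(\pi-k)/a}$. To see it, bound the sum by $\omega_\beta(2\pi-k)$ for $k\ge\pi/2$, and use the mean value theorem for $k\le\pi/2$. Consequently $\mu_\beta$ can be replaced by $\omega_\beta$ in (27) at a cost $O(a)$. To the same accuracy, each integral equals $\int_{\pi/2}^\pi\log[\omega_\beta(\pi-k)/\omega_\beta(k)]\,dk$. This is $\pi^3/4a+\pi\log2$ for $\beta=1$, and $\pi^3/2a-\pi\log2$ for $\beta=4$. Hence, for $g=1$,

$$
\kappa_\beta=\frac{\beta\pi^2}{4a}+(2-\beta)\log2+O(a),\qquad\beta=1,2,4 .\tag{28}
$$

In the present parametrization, Eq. (50) of [6] gives the rates $\kappa_0(a)/2$ for $\beta=1$ and $\kappa_0(a/2)$ for $\beta=4$. Both equal $\beta\pi^2/4a+O(a)$. They reproduce the leading term of (28) but lack the constant, so their error does not vanish even as $a\to0$. Estimates of $a$ made from measured decay rates in these two classes should therefore be based on (27).

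We have not found the amplitudes $A_\pm$ in closed form, nor an analogue of (12) for $\beta=1,4$.

---

[1] M. Jimbo, T. Miwa, Y. Môri and M. Sato, Physica D **1**, 80 (1980).

[2] C. A. Tracy and H. Widom, Commun. Math. Phys. **163**, 33 (1994).

[3] K. A. Muttalib, Y. Chen, M. E. H. Ismail and V. N. Nicopoulos, Phys. Rev. Lett. **71**, 471 (1993).

[4] C. M. Canali and V. E. Kravtsov, Phys. Rev. E **51**, R5185 (1995); C. M. Canali, Phys. Rev. B **53**, 3713 (1996).

[5] S. M. Nishigaki, *Level spacing distribution of critical random matrix ensembles*, Phys. Rev. E **58**, R6915 (1998).

[6] S. M. Nishigaki, Phys. Rev. E **59**, 2853 (1999); cond-mat/9809147.

[7] T. Claeys and S. Tarricone, *On the integrable structure of deformed sine kernel determinants*, Math. Phys. Anal. Geom. **27** (2024); S.-X. Xu, *Asymptotics of the finite-temperature sine kernel determinant* (2024).

[8] E. Bogomolny, O. Bohigas and M. P. Pato, Phys. Rev. E **55**, 6707 (1997).

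[9] P. J. Forrester, J. Stat. Phys. **76**, 331 (1994), and arXiv:2011.11783; Y. Takahashi and M. Katori, arXiv:1312.5848.

[10] A. R. Its, A. G. Izergin, V. E. Korepin and N. A. Slavnov, Int. J. Mod. Phys. B **4**, 1003 (1990).

[11] I. Rumanov, *Universal structure and universal PDE for unitary ensembles*, arXiv:0910.4417.

[12] R. J. Baxter, Proc. Cambridge Philos. Soc. **59**, 779 (1963).

[13] D. Ruelle, Commun. Math. Phys. **18**, 127 (1970).

[14] G. Szegő, *Orthogonal Polynomials*, 4th ed. (AMS, Providence, 1975), Chap. XII.

[15] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).

[16] N. G. de Bruijn, J. Indian Math. Soc. **19**, 133 (1955).

[17] L. Santilli and M. Tierz, *Riemannian Gaussian distributions, random matrix ensembles and diffusion kernels*, arXiv:2011.13680.

[18] B. Gordon, J. Combin. Theory B **11**, 157 (1971); J. R. Stembridge, Adv. Math. **83**, 96 (1990).

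[19] M. Kac, Duke Math. J. **21**, 501 (1954).
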